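\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Tb}{\mathbb T}
\newcommand{\Cl}{\mathcal C}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Limit law of the smallest Yang-Lee zeroes in the two dimensional
diluted Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the limiting joint distribution of the smallest Yang-Lee
zeroes $h_1\le h_2\le\dots$ of the site diluted Ising model on an
$L\times L$ torus. The result holds for every dilution and every
temperature below the pure critical one at which the averaged
susceptibility is finite. There are a constant $A$ and numbers
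$a_L\sim2\log L$ such that the points $A/h_j-a_L$ converge to a Poisson
process of intensity $e^{-t}dt$. In particular the smallest zero is
asymptotic to $A/(2\log L)$ and has Gumbel fluctuations of order
$(\log L)^{-2}$. We give a formula for $A$ and prove that it is strictly
smaller than the value obtained from clusters without vacancies.
\end{abstract}

\section{Introduction}

A diluted ferromagnet contains arbitrarily large regions with few
vacancies. Between the critical temperatures of the pure and of the
diluted system these regions are ordered, although the sample is
paramagnetic. This range of temperatures is the Griffiths phase. The
ordered regions produce Yang-Lee zeroes arbitrarily close to zero field,
and hence a singularity of the free energy \cite{GRIFFITHS,SUTO}. The
singularity can coexist with infinite differentiability \cite{DKP}.

Bray and Huifang \cite{BRAY} predicted that the density of zeroes
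vanishes like $\exp(-A/h)$. Ruiz-Lorenzo \cite{RL} measured the
distribution of the smallest zero in the two dimensional site diluted
model and found a tail compatible with this law. He described the
distribution as narrow, with a mean that extrapolates to a positive
value. Later work includes importance sampling of the tail \cite{MNH},
field theoretic and scaling arguments \cite{DOT,CGS}, and a solution on
the Bethe lattice at infinite coupling \cite{LSS}.

At infinite coupling the smallest zero is $\pi/2$ divided by the size of
the largest percolation cluster. That size obeys a Gumbel law up to
oscillations caused by its being an integer \cite{BAZANT,HR,HK}. Extreme
value laws have also been proposed for the gap in quantum Griffiths phases
\cite{JLI}. At positive temperature, however, a zero is a non local
function of the sample, and the occupied sites may percolate. We know of
no earlier limit law for the zeroes in this situation.

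In this paper we obtain the limit of the distribution studied in
\cite{RL}, jointly for any fixed number of zeroes. The law of \cite{BRAY}
locates $1/h_1$ only up to an error $o(\log L)$, whereas the fluctuations
of $1/h_1$ are of order one. To resolve them we prove a ratio limit
theorem for the first zero of a rare region.

\section{Yang-Lee singularities}

Consider an Ising ferromagnet on a finite set $V$, with total
magnetization $M$. Its normalized partition function in the imaginary
field $ih$ is the zero field average
$$
f(h)=\av{\cos(hM)} .
$$
By the theorem of Lee and Yang \cite{LY} all zeroes of $f$ are real. We
list the positive ones with multiplicity, $h_1\le h_2\le\dots$, and put
$$
X_j(V)=\frac{\pi}{2h_j},
$$
with $X_j=0$ if there are no spins. A cluster whose magnetization is
exactly $\pm X$ has $X_1=X$.

Since $f$ is even and of exponential type, $f(h)=\prod_j(1-h^2/h_j^2)$.
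Expanding the logarithm, as in \cite{NEWMAN}, gives
\begin{equation}\label{power}
P_k(V):=\sum_jX_j(V)^{2k}=\sum_{\mathbf x\in V^{2k}}U_V(\mathbf x),\qquad
U_V(\mathbf x)=\frac{k(\pi/2)^{2k}}{(2k)!}(-1)^{k-1}u_V(\mathbf x).
\end{equation}
Here $u_V(\mathbf x)$ is the joint cumulant of the spins at
$x_1,\dots,x_{2k}$. In particular $P_1(V)\le2|V|^2$.

We use the following result on zero field ferromagnets on finite graphs,
in which repeated sites are allowed: $(-1)^{k-1}u_V(\mathbf x)$ is
nonnegative (Shlosman \cite{SHLOSMAN}) and nondecreasing in each coupling
(Camia, Jiang and Newman \cite{CJN}; the proof is in the erratum).
Consequently $P_k$ and $X_1=\lim_kP_k^{1/2k}$ do not decrease when spins
or bonds are added.

The simplest rare region is a compact cluster of $N$ spins without
vacancies. At concentration $p$ it has probability $p^N$, and
$X_1\approx m^*N$, where $m^*$ is the pure spontaneous magnetization. This
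suggests the ``naive'' amplitude $\pi|\log p|/(2m^*)$, which is expected
to be an upper bound for $A$ \cite{BRAY,RL}.

\section{The model and the method}

Let $\epsilon_x$, $x\in\Zb^2$, be independent and equal to $1$ with
probability $p\in(0,1)$, and to $0$ otherwise. We write $\Pb$ and $\E$ for
this randomness. The Hamiltonian and the magnetization are
$$
\mathcal H=-\sum_{\langle xy\rangle}\epsilon_x\epsilon_y\sigma_x\sigma_y,
\qquad M_V=\sum_{x\in V}\epsilon_x\sigma_x .
$$
In (\ref{power}) the spins are now $\epsilon_x\sigma_x$. The average
$\av{\cdot}_V$ has free boundary conditions. In $\av{\cdot}^+_V$ all sites
outside $V$ are occupied and carry the spin $+1$. The torus of side $L$ is
denoted by $\Tb$. Distances are taken in the maximum norm, and $B_b(x)$ is
the ball of radius $b$ about $x$.

The pure model has $\beta_0=\frac12\log(1+\sqrt2)$ and, for
$\beta>\beta_0$, $m^*=(1-\sinh^{-4}2\beta)^{1/8}$ \cite{YANG}. We define
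the critical point of the diluted model by the divergence of the averaged
susceptibility:
$$
\beta_c(p)=\sup\{\beta:\chi<\infty\},\qquad
\chi=\sup_{V\ni0}\E\av{\epsilon_0\sigma_0M_V}_V .
$$
The Griffiths phase is $\beta_0<\beta<\beta_c(p)$. It is nonempty for
every $p$ (see the remark after Lemma \ref{influence}). Let
$Q_R=\{1,\dots,R-1\}^2$ and $Y_R=\av{M_{Q_R}}^+_{Q_R}$, and put
\begin{equation}\label{kappa}
\kappa=\sup\Big\{s\ge0:\ \lim_{R\to\infty}R^{-2}\log\E e^{sY_R}=0\Big\},
\qquad A=\frac{\pi\kappa}2 .
\end{equation}

\begin{theorem}
Let $0<p<1$ and $\beta_0<\beta<\beta_c(p)$. Then
$0<A<\pi|\log p|/(2m^*)$. There are numbers $a_L=(2+o(1))\log L$ such
that, for each fixed $j$, the zeroes on $\Tb$ satisfy
$$
\Big(\frac A{h_1}-a_L,\dots,\frac A{h_j}-a_L\Big)\Longrightarrow
\big(-\log E_1,\dots,-\log(E_1+\dots+E_j)\big)
$$
as $L\to\infty$, where the $E_i$ are independent exponential variables of
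mean one. In particular $h_1\log L\to A/2$ in probability, and for every
real $y$
\begin{equation}\label{gumbel}
\lim_{L\to\infty}\Pb\Big(h_1>\frac A{a_L}+\frac{Ay}{(2\log L)^2}\Big)
=\exp(-e^{y}).
\end{equation}
\end{theorem}

The central idea of the proof is that a rare region carries many dangling
chains of spins. Occupying the last site of such a chain shifts $X_1$ by a
small amount which can be computed, and comparing the two states of these
sites gives a differential equation for the tail of $X_1$. The use of local
patterns to prove ratio limit theorems is due to Kesten \cite{KESTEN}, and
was extended to clusters in \cite{MADRAS,HK}. Here the size of a cluster is
replaced by a zero of a partition function.

We use freely the Griffiths, GHS and Harris--FKG inequalities, and the
standard properties of the Fortuin--Kasteleyn (FK) representation
\cite{GRIMMETT}. Positive constants $c,C$ may depend on $p$ and $\beta$
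and may change from line to line. The rest of this section contains three
tools.

For a finite set $D$ and $\Gamma\subset D$, consider the model in $D$ with
the sites of $\Gamma$ occupied and frozen to $+1$. Let $\phi$ be its FK
measure, and let $\Cl\subset D\setminus\Gamma$ be the set of sites joined
to $\Gamma$. Put
$$
m_x=\phi(x\in\Cl),\qquad Y=\sum_{x\in D}m_x ,
$$
so that $m_x$ is the magnetization of $x\notin\Gamma$. Suppose that the
components of $D\setminus\Gamma$ have at most $R^2$ sites. They are
independent in this model, which dominates the free one. A variance bound
and spin flip symmetry then give, for each $W\subset D$,
\begin{equation}\label{dom}
\Big\|\Big(|M_W|-\sum_{x\in W}m_x\Big)_+\Big\|_2\le|\Gamma|+R\sqrt{2|D|},
\end{equation}
where the norm refers to $\av\cdot_D$. Finally let
$\mu_b(x)=\av{\sigma_x}^+_{B_b(x)}$.

\begin{lemma}\label{peierls}
(a) There is $c_0>0$ such that $\E\mu_b(0)\le e^{-2c_0b}$ for large $b$.

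(b) For every integer $k\ge2$ there is $b\le C\log k$ such that, for all
$D$ and $\Gamma$,
$$
\log\E\exp\Big(\frac1{2b^2}\sum_x\min(1,km_x)\Big)\le C|\Gamma| .
$$
\end{lemma}

\begin{proof}
GHS gives
$\mu_b(0)\le2\beta\sum_{|x|=b}\av{\sigma_0\sigma_x}_{B_b(0)}$, so
$\sum_{b\ge1}\E\mu_b(0)\le2\beta\chi$. The terms decrease with $b$, and
therefore $q_b:=8b\,\E\mu_b(0)\to0$.

A \emph{$b$-square} is a set $v+[0,b)^2$ with $v\in b\Zb^2$. Call it far
if $B_{2b}(v)$ misses $\Gamma$. At most $25|\Gamma|$ squares are not far.
If $\Cl$ meets a far square, some $z$ with $|z-v|=b$ is joined to the
outside of $B_b(z)$. Given the edges that do not meet $B_{2b}(v)$, this has
probability at most $\sum_{|z-v|=b}\mu_b(z)$. These bounds have mean $q_b$
and are independent for $v$ in one class modulo $5b$. Now take $k$
independent copies of $\Cl$ in the same sample, and let $\Cl_k$ be their
union. The averaged probability that $\Cl_k$ meets $j$ given far squares
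is at most $(kq_b)^{j/25}$.

For (a), take $k=1$ and fix $b$ with $q_b$ small. A connection from $0$ to
the outside of $B_N(0)$ meets a connected set of
$j=\lfloor N/b\rfloor-5$ far squares containing $0$. There are at most
$C^j$ such sets, which proves exponential decay.

For (b), use (a) to choose $b\le C\log k$ with $kq_b$ below a small
constant. Each component of the set of squares met by $\Cl_k\cup\Gamma$
meets $\Gamma$, and there are at most $C^j$ such sets with $j$ squares.
Hence
$$
\E\,\phi^{\otimes k}\big[e^{|\Cl_k|/b^2}\big]\le
\sum_j(Ce)^j\min\{1,(kq_b)^{j/25-|\Gamma|}\}\le e^{C|\Gamma|}
$$
when $\Gamma\neq\emptyset$; the other case is trivial. Apply Jensen's
inequality and $1-(1-m)^k\ge\frac12\min(1,km)$.
\end{proof}

The second tool compares the influences of different bonds, in the manner
of Aizenman and Grimmett \cite{AG}. We allow arbitrary couplings
$J_e\in[0,\beta]$ and write $\partial_e=\partial/\partial J_e$. For a
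square $T$, the set $T^\circ$ is $T$ without its outer layer.

\begin{lemma}\label{influence}
(a) If $J\le2J'$, and $J=J'$ except on the edges at one site, then
$\partial_em_x(J)\le C\partial_em_x(J')$.

(b) Let $T\subset D\setminus\Gamma$ be a square of side $K$ and let
$x\notin T$. Suppose that $J=J'$ on the edges not meeting $T^\circ$, and
that $J'\ge\beta/2$ on the edges inside $T$. If $e$ and $e'$ meet
$T^\circ$, then $\partial_em_x(J)\le C_K\partial_{e'}m_x(J')$.
\end{lemma}

\begin{proof}
Take two independent configurations $\sigma,\sigma'$ and set
$\tau=\sigma\sigma'$. For $e=\{u,v\}$, the derivative $\partial_em_x$ is
twice the mean of $\sigma_x\sigma_u\sigma_v$ times the indicator of
$\{\tau_x=-1,\ \tau_u\ne\tau_v\}$. Given $\tau$, the spins $\sigma$ form a
ferromagnet with couplings $2J$ on the edges where $\tau$ agrees, and $0$
elsewhere. Let $\zeta$ be its FK configuration.

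In the weight of $(\tau,\zeta)$, an edge where $\tau$ agrees contributes
$2\sinh2J_e$ if open and $e^{-2J_e}$ if closed. Any other edge is closed
and contributes $1$. Each cluster not meeting $\Gamma$ contributes $2$.
Averaging over the signs of the clusters shows that $\partial_em_x$ is
twice the probability of
$$
\mathcal E_e=\{\tau_x=-1,\ \text{one end of $e$ is joined to $x$ and the
other to $\Gamma$}\}.
$$
Part (a) follows by comparing weights and normalizations.

For (b), take a configuration in $\mathcal E_e$. Follow the open paths
from $x$ and from $\Gamma$ until they first enter $T$, at $y$ and $z$
respectively. Then $\tau_y=-1$ and $\tau_z=1$. Close all edges meeting $T$
except the two entrance edges. Since $T$ is $2$-connected, it contains two
vertex disjoint paths from $\{y,z\}$ to the ends of $e'$. Open them, and
set $\tau=-1$ on the path from $y$ and $\tau=1$ on the rest of $T$. The
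result lies in $\mathcal E_{e'}$. This map is at most $C_K$ to one, and it
lowers probabilities by a factor at most $C_K$ when $J$ is replaced by
$J'$.
\end{proof}

Part (a) allows us to trade vacancies for weaker couplings, a device
familiar from \cite{ACCN}. Write $J_{yz}=\beta\lambda_y\lambda_z$, with
$\lambda=1$ on $\Gamma$. Let $g(\lambda)$ be $m_x$ as a function of one
$\lambda_y\in[0,1]$. By (a), $0\le g'\le C\inf_{[1/2,1]}g'$. Thus, for
small $\eta$,
\begin{equation}\label{trade}
\eta g(0)+(1-\eta)g(1)\ge g(1-C\eta),\qquad
(1-p)g(0)+pg(1)\le g(1-c).
\end{equation}
The constants are uniform for bounded $\beta$. We remark that the second
inequality, applied at every site with $\Gamma=\{0\}$, bounds $\chi$ by the
pure susceptibility at $(1-c)\beta$. Hence $\beta_c(p)>\beta_0$.

The third tool says that a layer on which $\mu_b$ is small screens the
cumulants.

\begin{lemma}\label{screen}
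Let $V$ be a finite set or the torus, let $\Sigma\subset V$, and let $I$
be a union of components of $V\setminus\Sigma$. Let $O$ consist of the
sites of $V\setminus I$ at distance more than $b$ from $\Sigma$. For
$k\ge2$ put $\varepsilon=k^{Ck}\sum_{x\in\Sigma}\mu_b(x)$.

(a) If $\mathbf x\in I^{2k}$ and $V\setminus O\subset V'\subset V$, then
$|U_V(\mathbf x)-U_{V'}(\mathbf x)|\le\varepsilon$.

(b) If $\mathbf x\in(I\cup O)^{2k}$ has points in both sets, then
$U_V(\mathbf x)\le\varepsilon$.
\end{lemma}

\begin{proof}
Regard the sites outside $V$ as vacant, which only lowers $\mu_b$. Fix or
delete any spins of $O$. The law of $\sigma_\Sigma$ stays between the laws
given by minus and plus conditions outside the $b$-neighborhood of
$\Sigma$. By monotone coupling it is within $\sum_\Sigma\mu_b$ of the plus
law in total variation. By the Markov property, the law of $\sigma_I$
therefore changes by at most $2\sum_\Sigma\mu_b$. The expansion of a
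cumulant in moments shows that $U$ is bounded by $k^{Ck}$ and is
$k^{Ck}$-Lipschitz in total variation. It vanishes for two independent
groups of variables.
\end{proof}

\section{Probability distribution of the zeroes of a rare region}

We first show that $\kappa$ is the cost of a rare region per unit of
magnetization. The \emph{$R$-grid} is the set of sites with a coordinate in
$R\Zb$. The components of its complement are translates of $Q_R$ and are
called \emph{cells}.

\begin{proposition}\label{cost}
(a) $0<\kappa<|\log p|/m^*$.

(b) $\log\E e^{\kappa Y_R}\le R^{3/2}$ for all large $R$.

(c) As $t\to\infty$, a square of side at least $t$ has
$\Pb(X_1\ge t)\ge e^{-\kappa t-o(t)}$.
\end{proposition}

\begin{proof}
Lemma \ref{peierls}(b) with $k=2$ gives $\log\E e^{cY_R}\le CR$, so
$\kappa>0$. Next let the vacancies have a small density $\eta$. By
(\ref{trade}) and the smoothness of $m^*$, the mean of $Y_R$ is then at
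least $|Q_R|(m^*-C\eta)$. The relative entropy of this law with respect to
$\Pb$ is $|\log p|-\eta\log(1/\eta)+O(\eta)$ per site. Jensen's inequality
yields
$$
\kappa\le\frac{|\log p|-\eta\log(1/\eta)+C\eta}{m^*-C\eta}
<\frac{|\log p|}{m^*}.
$$

To prove (b) and (c), suppose that
\begin{equation}\label{seed}
\log\E e^{sY_R}>R^{3/2}
\end{equation}
for some $0<s\le\kappa+1$ and $R\ge R_0$, where $R_0$ is a large constant.
We use (\ref{seed}) to build an ordered region. Let
$w=\lceil R^{1/4}\rceil$, and call the set of sites within distance $3w$ of
the grid the wall. By the Harris inequality, requiring the wall in $Q_R$ to
be occupied lowers $\E e^{sY_R}$ by a factor at most $e^{CRw}$. Hence there
is an integer $y\le R^2$ such that
$$
\Pb(\text{the wall in $Q_R$ is occupied},\ y\le Y_R<y+1)\ge
e^{-sy+R^{3/2}/2}.
$$
In particular $y\ge cR^{3/2}\gg Rw$. Let $V=[-3w,NR+3w]^2$, with $N$
large. Require this event in each of the $N^2$ cells of $V$, and occupy all
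other sites of $V$. The resulting event $\mathcal G$ has probability at
least $\exp[N^2(-sy+R^{3/2}/3)]$.

Fix a sample in $\mathcal G$ and consider the free FK measure in $V$. Call
a cell sealed if no dual open path of diameter $w/2$ starts within distance
$w$ of its perimeter. In the wall the dual model is a pure Ising model
above its critical temperature, whose connections decay exponentially for
all boundary conditions \cite{ABF}. So a cell is unsealed with probability
at most $CRwe^{-cw}$, even given the edges farther than $2w$ from its
perimeter. By the Peierls argument, two given cells are joined by a chain of
adjacent sealed cells with probability at least $1-R^{-2}$.

In a sealed cell there is an open circuit in the outer annulus of width
$w$. There is also an open path across each side, reaching depth $w$ in
both directions, and it meets every such circuit. Let $x$ be a site off the
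wall, and let $m_x^+$ be its plus magnetization in its own cell.
Conditioning on the outermost circuit shows that $x$ is joined to a circuit
of the annulus with probability at least $(1-R^{-2})m^+_x$. By FKG,
$$
\av{\sigma_x\sigma_{x'}}_V\ge(1-3R^{-2})m_x^+m_{x'}^+
$$
for such sites in different cells. In the same way $x$ is joined to the
boundary of $Q_{NR}$ with probability at least $(1-2R^{-2})m_x^+$. Summing
over sites,
\begin{equation}\label{order}
Y_{NR}\ge N^2(y-CRw),\qquad \|M_V\|_2\ge N^2(y-CRw).
\end{equation}

On the other hand (\ref{dom}) gives
$\|(|M_V|-N^2y)_+\|_2\le CN^2R$. For $\tilde M=\min(|M_V|,N^2y)$ we have
$\av{\tilde M}\ge\av{\tilde M^2}/(N^2y)$. Together with (\ref{order}) this
gives $\av{\,|\,|M_V|-N^2y|\,}\le CN^2Rw$, and hence
$$
|f(h)-\cos(hN^2y)|\le ChN^2Rw .
$$
Put $y'=y-C_1Rw$ with $C_1$ large. Then $f(\pi/(2N^2y'))<0$. We have shown
that
$$
X_1(V)\ge N^2y'\ \text{ and }\ Y_{NR}\ge N^2y'\ \text{ on }\mathcal G,
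\qquad \Pb(\mathcal G)\ge e^{-sN^2y'+N^2R^{3/2}/4}.
$$

It follows that $\log\E e^{sY_{NR}}\ge N^2R^{3/2}/4$, so $s\ge\kappa$.
Thus (\ref{seed}) fails for all $s<\kappa$ and $R\ge R_0$, and continuity
gives (b). For each $s\in(\kappa,\kappa+1]$, (\ref{seed}) holds for some
$R\ge R_0$. Taking $N=\lceil\sqrt{t/y'}\,\rceil$ and using the monotonicity
of $X_1$, we get $\Pb(X_1\ge t)\ge e^{-st-O(\sqrt t)}$. This proves (c).
\end{proof}

Rare regions need not be compact, so we extend (b) to arbitrary shapes.

\begin{lemma}\label{shape}
For large $R$ and any finite $D$, some translate of the $R$-grid meets $D$
in a set $\Gamma$ for which
$|\Gamma|+\log\E e^{\kappa Y}\le C|D|R^{-1/4}$.
\end{lemma}

\begin{proof}
Let $\theta=R^{-1/4}$. On a large torus with $N^2$ cells, select each
translate of $D$ independently with probability $\theta/|D|$. In each
selected translate, freeze the sites of the grid, and sum $m_x$ over the
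sites covered by no other selected translate. These sums are increasing in
$\epsilon$. Their total is at most the sum of the plus magnetizations of
the cells. By the Harris inequality and Proposition \ref{cost}(b), the
values of $\log\E e^{\kappa(\cdot)}$ on these sums add up to at most
$N^2R^{3/2}$.

Now average over the selection. A given site of a selected translate is
covered by no other with probability at least $1-\theta$. Since
$\log\E e^{(\cdot)}$ is convex,
$$
\frac{\theta}{|D|}N^2R^2\,\mathrm{Av}\log\E e^{\kappa(1-\theta)Y}
\le N^2R^{3/2},
$$
where $\mathrm{Av}$ is the average over translates of the grid. Finally,
$\theta Y\le\theta|D|$ and $\mathrm{Av}|\Gamma|\le2|D|/R$.
\end{proof}

From now on
$$
n=\frac2\kappa\log L,\qquad R=\lfloor n^{1/10}\rfloor ,
$$
and $b$ and $r$ are the smallest powers of two exceeding $\log^4n$ and
$\log^7n$. A set is \emph{admissible} if it is a union of at most
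$n/\log^2n$ $r$-squares. For each admissible $D$ we fix a deterministic
$\Gamma$ as in Lemma \ref{shape}. This defines $m_x$ and $Y=Y(D)$. Since
$|D|\le n^{1.01}$,
\begin{equation}\label{small}
|\Gamma|+R\sqrt{|D|}+\log\E e^{\kappa Y}=o(n).
\end{equation}
All estimates below are for large $n$ and are uniform in $D$.

We now introduce the dangling chains. Fix an integer $l\ge1$ and a power of
two $K\ge4l+8$. A \emph{tile} is a $K$-square contained in
$D\setminus\Gamma$. Take a central site of the tile as origin and call it
the \emph{root}; call $(l,0)$ the \emph{tip}. The tile is a \emph{pattern}
if the sites $(i,\pm1)$, $1\le i\le l$, and $(l+1,0)$ are vacant, and all
its other sites, except possibly the tip, are occupied. For a pattern $T$
with root $\rho_T$, let $\xi_T$ be the occupation of the tip, and put
$$
\delta=\tanh^l\beta,\qquad v_T=\delta\,m_{\rho_T},\qquad S=\sum_Tv_T^2 .
$$
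Sums over $T$ run over patterns. A tip has one occupied neighbor, so it
does not affect the law of the other spins. Thus the $v_T$ do not depend on
the tips, and
\begin{equation}\label{linear}
Y=Y_0+\sum_Tv_T\xi_T ,
\end{equation}
where $Y_0$ does not depend on them either. Let $\Delta_T$ be $X_1(D)$ at
$\xi_T=1$ minus $X_1(D)$ at $\xi_T=0$. Part (c) of the next lemma is an
approximate form of (\ref{linear}) for the first zero.

\begin{lemma}\label{zero}
Let $D$ be admissible and $X=X_1(D)$. The following hold for every sample.

(a) $X\le Y+o(n)$.

(b) If $X\ge n/3$ and $Y\le3X/2$, then $X_2(D)\le X/1.2$.

(c) Let $\eta>0$ be small and fixed. If $n/2\le X\le2n$ and
$Y\le X+\eta n$, then $|\Delta_T|\le2\delta$ for all $T$, and
$\sum_T|\Delta_T-v_T|\le C\eta n$.
\end{lemma}

\begin{proof}
Let $\tilde M=\min(|M|,Y)$. By (\ref{dom}) and (\ref{small}),
$\|\,|M|-\tilde M\|_2=o(n)$. For $hY\le\pi/2$ this gives
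$f(h)\ge1-2hY/\pi-h\,o(n)$, which proves (a).

In (b), for $h_1\le h\le1.2h_1$ we have $h\tilde M\le0.9\pi$, so
$$
-f'(h)=\av{\tilde M\sin h\tilde M}+o(n)\ge ch\av{\tilde M^2}-o(n).
$$
Also $0=f(h_1)\ge1-h_1^2\av{M^2}/2$, so $\av{\tilde M^2}\ge cX^2$. Thus
$f'<0$ on this interval, which proves (b).

For (c), write $h=h_1$. We have $\|(|M|-X)_+\|_2=O(\eta n)$, and therefore
$0=f(h)\ge1-\av{\min(|M|,X)}/X-O(\eta)$. It follows that
$\av{\,|\,|M|-X|\,}=O(\eta n)$. Define
$\psi_x=\av{\epsilon_x\sigma_x\sin hM}$. Then
$$
-f'(h)=\sum_x\psi_x=\av{M\sin hM}=X+O(\eta n).
$$
For $W=\{x:\psi_x>m_x\}$, (\ref{dom}) gives
$\sum_W\psi_x\le\av{|M_W|}\le\sum_Wm_x+o(n)$. Since $Y\le X+\eta n$, we
obtain
\begin{equation}\label{psi}
\sum_x|\psi_x-m_x|=O(\eta n).
\end{equation}

Let $f^1$ and $f^0$ correspond to the two states of one tip, and let $M^0$
be the magnetization without it. Then
$$
f^1(h')=\cos h'\,f^0(h')-\sin h'\,\av{\sigma_{\rm tip}\sin h'M^0}.
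$$
Given the spins off the chain, $\sigma_{\rm tip}$ has mean
$\delta\sigma_{\rho_T}$. The chain contributes at most $l$ to $M$, and
$|f''|\le\av{M^2}=O(n^2)$. So for $|h'-h|\le n^{-3/2}$,
$$
f^1(h')-f^0(h')=-h\delta\psi_{\rho_T}+O(n^{-3/2}),\qquad
f'(h')=-X+O(\eta n).
$$
After the tip is flipped there is therefore a zero $h'$ with
$$
\frac\pi{2h'}=X\pm\delta\psi_{\rho_T}(1+O(\eta))+O(n^{-1/2}),
$$
the sign being $+$ if the tip is added. The flip changes $Y$ by at most
one. Parts (a) and (b), applied to the new sample, show that $h'$ is its
first zero. Now use $|\psi_x|\le1$, (\ref{psi}) and $|D|\le n^{1.01}$.
\end{proof}

Call an event $\mathcal B$ \emph{exceptional} if
$\E[e^{\kappa Y};\mathcal B]\le e^{-cn}$ for some $c>0$ independent of $n$
and $D$.

\begin{proposition}\label{pattern}
For every $l$ one can choose $K$ and $c_l>0$ with the following property.
On $\{n/2\le Y\le2n\}$, outside an exceptional event,
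\begin{equation}\label{tips}
S\ge c_ln,\qquad
\Big|\sum_Tv_T(\xi_T-p)-\kappa p(1-p)S\Big|\le C\delta S ,
\end{equation}
where $C$ does not depend on $l$.
\end{proposition}

\begin{proof}
We work on $\{n/2\le Y\le2n\}$. Under $\phi$ the components of
$D\setminus\Gamma$ are independent. Hence the number of sites of $\Cl$ in a
given set has variance at most $R^2|D|=o(n^2)$. The same holds for the
number of tiles of a given family that $\Cl$ meets.

\emph{Step 1: there are many vacancies.}
Call a tile $T$ full if $T^\circ$ is occupied. Whether $\Cl$ meets $T$ does
not depend on the edges meeting $T^\circ$. Comparison with plus boundary
conditions gives, for a full tile,
$$
\sum_{x\in T}m_x\le\gamma_K\,\phi(\Cl\cap T\ne\emptyset),\qquad
\text{where }\gamma_K/K^2\to m^*\text{ as }K\to\infty .
$$
Suppose that $y\le Y<y+1$ and that the tiles which are not full contribute
at most $an$ to $Y$. Only $o(n)$ sites of $D$ lie in no tile. So some
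realization of $\Cl$ has at most $3n$ sites and meets at least
$(1-3a)y/\gamma_K$ full tiles.

A connected set of $j$ sites meets at most $C(1+j/K)$ $K$-squares. Hence
$\Cl\cup\Gamma$ meets at most $C(n/K+|\Gamma|)$ of them, and every component
of this family meets $\Gamma$. Counting these families and their subsets
bounds the probability of our supposition by
$$
\exp\Big(\frac{Cn}K+o(n)-(1-3a)\,y\,\frac{(K-2)^2|\log p|}{\gamma_K}\Big).
$$
Since $\kappa<|\log p|/m^*$, this is at most $e^{-(\kappa+c)y}$ for small
$a$ and large $K$. We fix such $a$ and $K$. Summing over $y$, we see that
outside an exceptional event the tiles which are not full contribute more
than $an$.

\emph{Step 2: a local move.}
Let $T$ be a tile which is not full. Obtain $\epsilon^F$ by occupying all
of $T$, and $\epsilon^P$ by making $T$ a pattern with occupied tip. Let
$e'$ be an edge at a vacancy of $\epsilon$ in $T^\circ$, and let
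$x\notin T$. In $\epsilon^F$, lower $J_{e'}$ from $\beta$ to $\beta/2$. The
resulting loss in $m_x$ is at most $m_x(\epsilon^F)-m_x(\epsilon)$. So at
some intermediate value $\partial_{e'}m_x$ is at most $2/\beta$ times this
difference. Integrating Lemma \ref{influence}(b) from $\epsilon^P$ to
$\epsilon^F$ gives
$$
m_x(\epsilon^F)-m_x(\epsilon^P)\le
\alpha^{-1}\big(m_x(\epsilon^F)-m_x(\epsilon)\big)
$$
for some $\alpha=\alpha(K)\in(0,1)$. Summing over $x\notin T$,
\begin{equation}\label{move}
\alpha Y(\epsilon^P)+(1-\alpha)Y(\epsilon^F)\ge Y(\epsilon)-K^2 .
\end{equation}

\emph{Step 3: there are many patterns.}
We claim that, for small $\theta$, we have $\sum_Tm_{\rho_T}>\theta n$
outside an exceptional event. In this step constants may depend on $K$ and
$a$, but not on $\theta$. To a pair $\omega=(\epsilon,\zeta)$ of a sample in
$D$ and an FK configuration give the weight
$$
\Pi(\omega)=\Pb(\epsilon)\,e^{\kappa Y(\epsilon)}\phi_\epsilon(\zeta).
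$$
The total weight is $e^{o(n)}$. Let $\mathcal B$ be the set of pairs for
which $\Cl$ has at most $3n$ sites, meets at least $an/(2K^2)$ tiles which
are not full, and contains at most $2\theta n$ roots of patterns. By Step 1
and the variance bound, it suffices to show that
$\Pi(\mathcal B)\le e^{-c'n}$ for some $c'>0$.

Draw $\omega$ from $\mathcal B$ with probability proportional to $\Pi$.
Choose uniformly a set $\mathcal J$ of $j=\lfloor\theta n\rfloor$ tiles
which meet $\Cl$ and are not full. Independently, make each of them a
pattern with probability $\alpha$, and occupy it entirely otherwise. Let
$\mathcal I\subset\mathcal J$ be the set of new patterns. Inside each tile
of $\mathcal J$, open exactly the edges between occupied sites. Among the
edges leaving these tiles, keep open only those that were open and joined
to $\Gamma$. Call the result $\omega'$.

The new set $\Cl'$ agrees with $\Cl$ outside the tiles of $\mathcal J$, and
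contains all their occupied sites. Moreover
$\Pi(\omega')\ge C^{-j}e^{\kappa(Y'-Y)}\Pi(\omega)$. Let $\mathbf E$ denote
the mean in this construction, and put
$H=\theta^{-|\mathcal I|}\Pi(\omega')/\Pi(\omega)$. Applying (\ref{move})
one tile at a time gives
\begin{equation}\label{lowH}
\mathbf E\log H\ge\alpha j\log(1/\theta)-Cj .
\end{equation}

Each choice of $(\mathcal J,\mathcal I)$ has probability at most
$(C\theta)^j$. Given $\omega'$, the set $\mathcal I$ lies among the at most
$3\theta n$ patterns with root in $\Cl'$. The set
$\mathcal J\setminus\mathcal I$ lies among the at most $3n$ tiles meeting
$\Cl'$. Once both are known there are at most $C^j$ choices for $\omega$.
Summing $\theta^{|\mathcal J\setminus\mathcal I|}$ over all these choices,
$$
\mathbf EH\le\frac{e^{o(n)}}{\Pi(\mathcal B)}\,C^j\,2^{3\theta n}
(1+\theta)^{3n}\le\frac{C^je^{o(n)}}{\Pi(\mathcal B)} .
$$
By (\ref{lowH}) and Jensen's inequality,
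$\Pi(\mathcal B)\le(C\theta^\alpha)^je^{o(n)}$. This proves the claim.

\emph{Step 4: the two inequalities.}
By Lemma \ref{peierls}(b), the sites with $m_x\le1/k$ contribute more than
$\theta n/2$ to $Y$ with probability at most
$\exp(o(n)-ck\theta n/\log^2k)$. For a large fixed $k$ this event is
exceptional, because $Y\le2n$. With Step 3 we get
$S\ge\delta^2\theta n/(2k)$, which defines $c_l$.

Finally, tilt $\Pb$ by $e^{\kappa Y}$ and condition on everything except
the tips of the patterns. By (\ref{linear}) the $\xi_T$ are independent,
with means
$$
\frac{pe^{\kappa v_T}}{1-p+pe^{\kappa v_T}}=p+\kappa p(1-p)v_T+O(v_T^2),
\qquad 0\le v_T\le\delta .
$$
By Hoeffding's inequality, $\sum_Tv_T\xi_T$ deviates from its mean by more
than $\delta S$ with probability at most $2e^{-2\delta^2S}$. On
$\{S\ge c_ln\}$ this deviation is exceptional, by (\ref{small}).
\end{proof}

\section{Scaling of the Yang-Lee zeroes with the lattice size}

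We now locate the rare regions of an infinite sample. For a $b$-square $B$,
let $3B$ be the union of $B$ and its eight neighbors. Call $B$ \emph{bad}
if
$$
\max_{x\in B}\av{\sigma_x}^+_{3B}>e^{-c_0b}.
$$
By Lemma \ref{peierls}(a) this has probability at most $b^2e^{-c_0b}$.
Outside the bad squares, $\mu_{2b}(x)\le e^{-c_0b}$.

Mark every $r$-square that contains a bad square, together with its eight
neighbors. The components of the union of the marked squares are the
\emph{droplets}. Flipping the tip of a pattern does not change them. Indeed,
$3B$ is a union of $K$-squares, and a tip affects no other spin and has a
smaller magnetization than its neighbor.

For an $r$-square $i$, let $D_i$ be the admissible droplet whose
lexicographically first $r$-square is $i$, or the empty set if there is
none. Put
$$
Z_i=X_1(D_i),\qquad \nu(t)=\Pb(Z_i>t).
$$
The field $(Z_i)$ is stationary, and $Z_i$ depends only on the sites within
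distance $n^2$ of $i$. Let $\ell=\lceil n^6\rceil$. There are only
$e^{o(n)}$ admissible sets within distance $3\ell$ of a given site. Hence
(\ref{small}) and Lemma \ref{zero}(a) give
\begin{equation}\label{upper}
\E e^{\kappa Y(D_i)}\le e^{o(n)},\qquad \nu(t)\le e^{-\kappa t+o(n)} .
\end{equation}

For a square $\Lambda$ of side $\ell$, let $D(\Lambda)$ be the union of the
droplets meeting it. Call $\Lambda$ \emph{regular} if $D(\Lambda)$ is
admissible and $Y(D(\Lambda))\le1.2n$.

\begin{lemma}\label{box}
A square $\Lambda$ of side $\ell$ is regular except with probability
$e^{-1.2\kappa n+o(n)}$. Put $\bar X=\max\{X_1(D(\Lambda)),0.85n\}$. If
$\Lambda$ is regular, then, uniformly for $\sqrt n\le k\le n^2$,
$$
X_1(\Lambda)\le\bar X+o(1),\qquad P_k(\Lambda)\le(1+o(1))\bar X^{2k}.
$$
\end{lemma}

\begin{proof}
Among any set of $b$-squares, at least a ninth have disjoint sets $3B$. So
the probability of more than $n/(9\log^2n)$ bad squares within distance
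$\ell$ of $\Lambda$ is at most $e^{-cn\log^2n}$. Otherwise $D=D(\Lambda)$ is
admissible. The first claim follows from (\ref{small}) and a union bound.

Let $V=\Lambda\cup D$, and first take $k=\lceil\log^2n\rceil$. Let
$\mathcal K$ be the union of the bad squares meeting $V$. Its
$r$-neighborhood lies in $D$. We divide the tuples $\mathbf x\in V^{2k}$
into three classes, and use Lemma \ref{screen} with $2b$ in place of $b$.

Suppose first that all points are within $r/2$ of $\mathcal K$. Take for
$\Sigma$ the sites at distance $r/2+1$ from $\mathcal K$. Then
$U_V\le U_D+\varepsilon$, where $\varepsilon=k^{Ck}|V|e^{-c_0b}$.

Suppose next that a point $x$ of the tuple is farther than $r/2$ from
$\mathcal K$, and that another point is farther than $10kb$ from $x$. Then
some annulus about $x$ inside $B_{10kb}(x)$, consisting of $2b+1$ layers,
contains no point of the tuple. It misses $\mathcal K$, since $10kb<r/2$.
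Hence $U_V\le\varepsilon$.

At most $2k|V|(20kb+1)^{4k}$ tuples remain, and each contributes at most
$k^{Ck}$. Since $|V|^{2k}\varepsilon\le1$, we obtain
$$
P_k(\Lambda)\le P_k(V)\le P_k(D)+(\log n)^{Ck}.
$$
We also have $X_2(D)\le0.95\bar X$. This is clear if $X_1(D)<0.8n$, and
follows from Lemma \ref{zero}(b) otherwise. So
$P_k(D)\le\bar X^{2k}+2|D|^2(0.95\bar X)^{2k-2}$, and
$$
P_k(\Lambda)^{1/2k}\le\bar X\,(1+e^{-c\log^2n}).
$$
The left side is nonincreasing in $k$ and is at least $X_1(\Lambda)$. This
gives both bounds.
\end{proof}

Distinct droplets do not interact, so $X_1(D(\Lambda))$ is the largest of
their values of $X_1$. Lemma \ref{box}, Proposition \ref{cost}(c) and
(\ref{upper}) therefore give
\begin{equation}\label{rate}
\nu(t)=e^{-\kappa t+o(n)}\qquad(0.86n\le t\le1.15n).
\end{equation}
With $t=\pi/(2h)$ this is the law $\exp(-A/h)$ of \cite{BRAY}. The next
result shows that its error term is locally constant.

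\begin{proposition}\label{ratio}
For each real $s$, $\nu(t+s)/\nu(t)\to e^{-\kappa s}$ as $n\to\infty$,
uniformly for $0.9n\le t\le1.1n$.
\end{proposition}

\begin{proof}
We use an integration by parts of the kind found in Stein's method. Write
$D=D_i$, $Z=Z_i$ and $Y=Y(D_i)$, and let $0.87n\le t\le1.14n$. Fix
$\lambda>\kappa$ and set
$$
g(y)=\frac1{1+e^{-\lambda y}},\qquad F(t)=\E g(Z-t).
$$
Then $|g'|\le\lambda g$, $|g''|\le\lambda^2g$ and
$g(y)\le\min(1,e^{\lambda y})\le e^{\kappa y}$. By (\ref{rate}),
$F(t)\ge\nu(t)/2\ge e^{-\kappa t-o(n)}$.

Fix $l$, with $K$ and $c_l$ as in Proposition \ref{pattern}, and then a
small $\eta$. For a pattern $T$ of $D$, let $Z^{T,1}$ and $Z^{T,0}$ be the
values of $Z$ in the two states of the tip. The flip changes neither $D$,
nor $\Gamma$, nor $v_T$, nor $S$. Averaging over one tip at a time gives the
exact identity
\begin{multline}\label{stein}
\E\Big[\frac{\mathbf 1_{S\ge c_ln}}S\sum_Tv_T(\xi_T-p)\,g(Z-t)\Big]\\
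=p(1-p)\,\E\Big[\frac{\mathbf 1_{S\ge c_ln}}S\sum_Tv_T
\big(g(Z^{T,1}-t)-g(Z^{T,0}-t)\big)\Big].
\end{multline}

Both integrands, as well as $g(Z-t)$ and $g'(Z-t)$, are bounded in absolute
value by $n$. By Lemma \ref{zero}(a) they are also bounded by
$e^{\kappa(Y-t)+o(n)}$. Each of the following three events contributes at
most $e^{-\kappa t-cn}=o(F(t))$ to their means, for some $c>0$ depending on
the fixed parameters.
\begin{enumerate}
\item $Y>t+\eta n$. This follows from (\ref{upper}).
\item $Y\le t+\eta n$ and $Z<t-\eta n$. Every flipped value of $Z$ is then
at most $t-\eta n+2$, since otherwise Lemma \ref{zero}(c), applied to the
flipped sample with $2\eta$, would give $Z\ge t-\eta n$. So the bound
$e^{\kappa(Y-t)+o(n)}$ improves by a factor $e^{-(\lambda-\kappa)\eta n}$,
and we use (\ref{upper}) again.
\item The exceptional event of Proposition \ref{pattern} occurs for $D$.
Here we sum over the $e^{o(n)}$ possible sets $D$.
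\end{enumerate}

Outside these events, (\ref{tips}) and Lemma \ref{zero}(c) hold. The left
integrand of (\ref{stein}) is then $(\kappa p(1-p)+O(\delta))g(Z-t)$. On the
right,
$$
g(Z^{T,1}-t)-g(Z^{T,0}-t)=\Delta_Tg'(Z-t)+O(\delta|\Delta_T|)\,g(Z-t).
$$
Both $\sum_Tv_T\Delta_T$ and $\sum_Tv_T|\Delta_T|$ equal $S+O(\eta n)$.
Hence
$$
-F'(t)=\E g'(Z-t)=\big(\kappa+O(\delta+\eta/c_l)+o(1)\big)F(t),
$$
where the implied constant depends only on $\lambda$, $p$ and $\beta$. The
function $F$ does not depend on $l$ or $\eta$. Letting $n\to\infty$, then
$\eta\to0$, then $l\to\infty$, we find that $F'/F\to-\kappa$ uniformly.

It remains to remove the smoothing. For $u>0$,
$$
g(u)\nu(t)\le F(t-u),\qquad F(t+u)\le\nu(t)+2e^{-\lambda u}F(t).
$$
Thus $\nu(t)/F(t)$ lies asymptotically between
$e^{-\kappa u}-2e^{-\lambda u}$ and $e^{\kappa u}/g(u)$. With
$u=\lambda^{-1/2}$, both bounds tend to one as $\lambda\to\infty$.
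\end{proof}

\begin{proof}[Proof of the Theorem]
The bounds on $A$ are Proposition \ref{cost}(a). Identify the sites of
$\Tb$ with $[0,L)^2$. Let $N$ be the number of $r$-squares contained in this
set, so that $N=e^{\kappa n+o(n)}$. Define
$$
t_L=\inf\{t:N\nu(t)\le1\},\qquad a_L=\kappa t_L .
$$
By (\ref{rate}), $t_L=n+o(n)$. By Proposition \ref{ratio},
$N\nu(t_L+s)\to e^{-\kappa s}$ for every $s$.

\emph{The droplets.}
Distinct droplets are disjoint, and $Y(D)$ and $Y(D')$ are independent for
fixed disjoint sets. So for $i\ne i'$ the union bound that gave
(\ref{upper}) also gives
$$
\Pb(Z_i>0.9n,\ Z_{i'}>0.9n)\le e^{-1.8\kappa n+o(n)} .
$$
We use the Chen--Stein bound \cite{AGG}. It applies to a family of events,
each independent of the family of events outside a prescribed neighborhood.
Their indicators are within $C(b_1+b_2)$, in total variation, of independent
Poisson variables with the same means. Here $b_1$ is the sum of the products
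of the probabilities over neighboring pairs, and $b_2$ is the sum of the
joint probabilities over distinct neighboring pairs.

Apply this to the events $\{Z_i-t_L\in I\}$, for finitely many disjoint
intervals $I$ bounded from below. Then
$b_1+b_2\le Ne^{-1.8\kappa n+o(n)}\to0$. Hence the points
$\kappa(Z_i-t_L)$ converge, on each half line $(s,\infty)$, to a Poisson
process of intensity $e^{-t}dt$. The ordered points of this process are
$-\log E_1,\ -\log(E_1+E_2),\dots$

\emph{From the droplets to the torus.}
Let $k_1=\lceil10\kappa n\rceil$ and $k=qk_1$, with a fixed integer $q\ge1$.
Put $b'=\lceil n^3\rceil$ and $d=\lceil n^5\rceil$. With probability tending
to one, $\mu_{b'}\le e^{-c_0b'}$ at every site of $\Tb$. There are
$e^{O(n^2)}$ tuples in $\Tb^{2k}$, so the errors in Lemma \ref{screen} then
add up to $o(1)$.

A tuple not contained in $B_d(x_1)$ is separated by an empty annulus of
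$b'+1$ layers, and Lemma \ref{screen}(b) applies. For any other tuple, Lemma
\ref{screen}(a) lets us replace $U_\Tb$ by $U_\Lambda$, for each of the
$(\ell-4d)^2$ squares $\Lambda\supset B_{2d}(x_1)$ of side $\ell$. Since
$U_\Lambda\ge0$,
\begin{equation}\label{cover}
P_k(\Tb)\le(\ell-4d)^{-2}\sum_\Lambda P_k(\Lambda)+o(1),
\end{equation}
where the sum is over all squares of side $\ell$ in $\Tb$.

Only $O(L\ell)=e^{\kappa n/2+o(n)}$ of these squares cross the boundary of
$[0,L)^2$, and each has the law of a square in the plane. By Lemma \ref{box}
and (\ref{upper}), the following hold with probability tending to one. The
crossing squares have $P_k(\Lambda)\le2(0.9n)^{2k}$. All other squares are
regular. Every $i$ within $2\ell$ of the boundary has $Z_i\le0.9n$.

An admissible droplet meets at most $(\ell+n^2)^2$ of the squares. So
(\ref{cover}) and Lemma \ref{box} give the upper bound in
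\begin{equation}\label{sandwich}
{\sum_i}'Z_i^{2k}\le P_k(\Tb)\le(1+o(1)){\sum_i}'Z_i^{2k}+CL^2(0.9n)^{2k},
\end{equation}
where $\sum'$ runs over the $i\subset[0,L)^2$ with $Z_i>0.9n$. The lower
bound is the monotonicity of $P_k$.

Set $y(X)=(X/t_L)^{2k_1}$. For $X\le t_L$ we have
$y(X)\le e^{-19\kappa(t_L-X)}$. Iterating Proposition \ref{ratio} gives
$N\nu(t_L-s)\le Ce^{2\kappa s}$ for $0\le s\le t_L-0.9n$. Thus the terms of
$\sum'y(Z_i)$ with $Z_i\le t_L$ have a bounded total mean. The sum of the
other terms is tight, by the Poisson limit. Also
$L^2(0.9n/t_L)^{2k_1}\to0$. Dividing (\ref{sandwich}) by $t_L^{2k}$, we find
that for each $q\ge1$
\begin{equation}\label{moments}
\sum_jy(X_j(\Tb))^q-{\sum_i}'y(Z_i)^q\longrightarrow0
\end{equation}
in probability, both sums being tight.

The nonincreasing nonnegative sequences with sum at most a given constant
form a compact set for termwise convergence. On this set the power sums with
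$q\ge2$ are continuous, since the $j$-th term is $O(1/j)$. They also
determine the sequence. Let $Z_{(j)}$ be the $j$-th largest of the $Z_i$.
It follows from (\ref{moments}) that $y(X_j(\Tb))-y(Z_{(j)})\to0$ in
probability. Now $\log y(Z_{(j)})$ is tight and $2k_1/t_L\to20\kappa$.
Therefore
$$
X_j(\Tb)-Z_{(j)}\longrightarrow0
$$
in probability. Since $A/h_j=\kappa X_j(\Tb)$, this proves the joint
convergence. Formula (\ref{gumbel}) follows by expanding
$h_1=A/(a_L+G_L)$, where $G_L$ converges in law to $-\log E_1$.
\end{proof}

\section{Conclusions}

In the Griffiths phase the distribution of the smallest Yang-Lee zero has a
limiting shape, with density $\exp(y-e^y)$, which depends neither on the
dilution nor on the temperature. Its center is at $A/(2\log L)$ to leading
order, and its width is $A/(2\log L)^2$. The first few zeroes come from
different droplets and show no repulsion. Positive temperature is needed
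for this law: at infinite coupling $X_1$ is an integer, while at finite
coupling long dangling chains shift it by arbitrarily small amounts.

The distribution is therefore narrow, as observed in \cite{RL}. Its mean,
however, has no positive limit: $h_1\to0$ in probability, and
$h_1\le\pi/2$ in every sample that contains a spin. A decay as slow as
$1/\log L$ is hard to distinguish from a constant on the lattices simulated
there. The strict inequality between $A$ and the naive amplitude has the
same direction as the slope measured in that work near $h=0$.

We have located $\beta_c(p)$ by the averaged susceptibility, and have not
compared this definition with the one based on the spontaneous
magnetization. The centering $a_L$ is an exact quantile, but we have
evaluated only its leading term. Its next term, and the scaling of the
zeroes at $\beta_c(p)$ that was used in \cite{RL} to estimate the anomalous
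dimension, are not determined by our argument.

\end{document}
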